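# Hodge loci, Tate classes and absolute Hodge classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin's theorem on Hodge loci assumes that the constant part of the variation along a component of the locus of Hodge classes is either (1) a line, or (2) purely of type $(k,k)$. Under (2), the known conclusions concern only the locus. We prove that the class itself is a Tate class, for all primes at once. Under (1), the de Rham and $\ell$-adic conjugates of the class were known to be rational, but to agree only up to signs. We remove the signs over the field of definition of the component. For orthogonal monodromy, we show that (1) holds for every non-rigid class over a dense Zariski open subset of the base. Finally, we extend the Klingler–Otwinowska–Urbanik criterion to certain special subvarieties of factor type.

## 1. Introduction

### Known results

Let $\pi:\mathcal X\to T$ be a smooth projective family defined over $\mathbb Q$, and let $\mathbb V=R^{2k}\pi_*\mathbb Q(k)_{\rm prim}$. By [CDK], the locus of Hodge classes in the algebraic de Rham bundle is a countable union of algebraic varieties, each finite over $T$.

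Let $S$ be a reduced irreducible component consisting of nonzero classes, with projection $p:S\to T$ and smooth locus $S^\circ$. The Hodge structure $\Lambda=H^0(S^\circ,\mathbb V)$ contains the tautological section $\alpha$. We also write $\alpha$ for its value on a fibre $X$, at any point of $S$. The hypotheses of Voisin's main theorem [V, Theorem 0.5], read on $S^\circ$ as in her proof, are:

* **(H1)** $\Lambda=\mathbb Q\alpha$.
* **(H2)** $\Lambda$ is of type $(0,0)$.

A Hodge class has components $\alpha_{\rm dR}$ and $\alpha_\ell$, which any $\sigma\in\operatorname{Aut}(\mathbb C)$ transports to $X^\sigma$. Following [U], the class has *rational conjugates* if each $\sigma\alpha_{\rm dR}$ and each $\sigma\alpha_\ell$ comes from some Hodge class. We call it *absolute Hodge over $K$* if, for each $\sigma\in\operatorname{Aut}(\mathbb C/K)$, they all come from the same Hodge class. For $K=\mathbb Q$ this is Deligne's definition.

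The best previous results known to me are the following.

* **Voisin [V].** Under (H1), $\sigma\alpha_{\rm dR}$ is proportional to a rational class, and $S$ is defined over $\overline{\mathbb Q}$. Under (H2), $p(S)$ is defined over $\overline{\mathbb Q}$ and its conjugates are again components of the Hodge locus.
* **Urbanik [U].** A class spanning the monodromy invariants has rational conjugates. These agree up to a sign depending on the realization, and Deligne's condition is left open. He applies this to a topologically dense set of classes on Voisin's sextic fourfolds with involution.
* **Saito–Schnell [SS].** The locus $p(S)$ is defined over $\overline{\mathbb Q}$ if it contains a $\overline{\mathbb Q}$-point.
* **Klingler–Otwinowska–Urbanik [KOU].** Call $Z\subset T$ *special* if it is a component of the Hodge locus of finitely many tensors. Let $H_Z$ be its connected algebraic monodromy group. Call $Z$ *weakly non-factor* if $H_Z$ is not a strict normal subgroup of $H_Y$ for any irreducible $Y\supset Z$. A special, weakly non-factor $Z$ is defined over $\overline{\mathbb Q}$ and has special conjugates.
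* **Kreutz [Kr1, Kr2].** Such a $Z$ is cut out by some absolute Hodge tensors. As he notes, the method does not show that a given Hodge class on $Z$ is absolute or Tate.

### New results

The first theorem strengthens both parts of Voisin's theorem, with the same hypotheses.

**Theorem A.**

1. *Assume (H1), and let $K$ be the field of definition of $S$, a number field. Then $\alpha$ is absolute Hodge over $K$. If $S$ is defined over $\mathbb Q$, then $\alpha$ is absolute Hodge in Deligne's sense.*
2. *Assume (H2). There is a number field $K$ such that, for each $\sigma\in\operatorname{Aut}(\mathbb C/K)$, all the $\sigma\alpha_\ell$ come from one Hodge class on $X^\sigma$. In particular, $\alpha$ is a Tate class for all $\ell$ over one finitely generated field. The Tate conjecture for $X$, at a single prime, implies that $\alpha$ is algebraic.*

The proof also gives cases of the Mumford–Tate conjecture (Corollary 4.3).

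In the next two theorems, $T$ is smooth, quasi-projective and geometrically connected over a number field $K_0\subset\mathbb C$. The variation $\mathbb V$ is any *standard variation* over $K_0$, as defined in §2. These include primitive cohomology and its isotypic parts under finite groups. Write $\delta(Z)$ for the generic rank of the period map on a subvariety $Z$.

**Theorem B.** *Suppose $\mathbb V$ has weight $0$ and rank at least $5$, and $H_T$ is the full special orthogonal group. There is a dense Zariski open $U\subset T_{\mathbb C}$ such that (H1) holds for every component $S$ with $p(S)\cap U\neq\emptyset$ and $\delta(p(S))>0$.*

*If $\delta(T)>h^{-1,1}(\mathbb V)$, then every Hodge class in every fibre over $U$ has rational conjugates and is absolute Hodge over a number field.*

Voisin's infinitesimal criterion [V, Theorem 3.1] excludes a closed set of classes, which may meet every fibre. Theorem B excludes only a closed subset of the base. It applies to her sextic fourfolds (Corollary 5.1).

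For the last theorem, let $Z$ be special and put $\mathfrak h_Z=\operatorname{Lie}H_Z$. At a very general point of $Z$, consider the locus where $\mathfrak h_Z$ remains a sub-Hodge structure. Let $Y_1,\dots,Y_r$ be its local branches containing $Z$. We show in §6 that their monodromy Lie algebras have the form $\mathfrak h_Z\oplus\mathfrak l_i$, and that
$$\dim Y_i-\dim Z\le\dim(\mathfrak l_{i,\mathbb C}/F^0).\tag{1}$$
If $Z$ is weakly non-factor, all the $\mathfrak l_i$ vanish.

**Theorem C.** *Suppose that, for each $i$, equality holds in (1) and the Hodge structure $\mathfrak l_i$ has commutative Mumford–Tate group. Then $Z$ is a component of the Hodge locus of finitely many tensors that are absolute Hodge in Deligne's sense. It is defined over $\overline{\mathbb Q}$, and its conjugates over $K_0$ are special.*

*If the generic adjoint Mumford–Tate group is $\mathbb Q$-simple, the hypothesis holds for every special $Z$ with $\delta(Z)>0$ that meets a fixed dense Zariski open set.*

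The first assertion contains the geometric case of the criterion of [KOU]. Much of the second can also be reached by combining [KOU], [BKU] and the theory of Shimura varieties. The proof here is uniform.

**What is not proved.** Under (H2), I do not prove that the de Rham conjugates are rational. Under (H1), I do not control the signs for automorphisms that move $S$. The field of definition of an arbitrary isolated special point remains unknown.

**Sources of ideas.** Passing from Hodge type $(k,k)$ to Frobenius eigenvalues that are roots of unity is known for a single variety; see [KW, KL]. Reading monodromy invariants from the poles of an $L$-function goes back to [D2]. Their motivic nature is due to André [A2]. Section 6 adapts the classical description of CM points as isolated fixed points of Hecke correspondences.

## 2. Standard variations

In §§2–4, until the proof of Theorem A, the letter $S$ denotes an arbitrary smooth, geometrically connected, quasi-projective base.

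Consider smooth projective morphisms $f$ to $S$ with geometrically connected fibres, each with a relatively ample line bundle. Let $e$ be an idempotent in the rational group algebra of a finite group of $S$-automorphisms preserving that line bundle. A *standard variation* is one obtained from the sheaves $eR^if_*\mathbb Q(j)$ and their primitive parts by tensor products and exterior powers.

Such a $\mathbb V$ is the image of a projector $\varepsilon$ on some $R^ng_*\mathbb Q(m)$, where $g:\mathcal Y\to S$ is a fibre product of the given families. Both $\varepsilon$ and a polarization $Q$ are built from automorphisms, cup products, and the Künneth and Lefschetz decompositions. They therefore exist in all realizations and respect the comparison isomorphisms, including the $p$-adic ones [Fa, Tj].

Let $\overline{\mathcal Y}$ be a smooth projective compactification, and let $s\in S(\mathbb C)$. The global invariant cycle theorem [D1, 4.1.1] gives
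$$\Lambda:=H^0(S_{\mathbb C},\mathbb V)=\operatorname{im}\big(\varepsilon\circ{\rm res}:H^n(\overline{\mathcal Y},\mathbb Q(m))\to\mathbb V_s\big).\tag{2}$$

Suppose the data are defined over a number field $K\subset\mathbb C$, with absolute Galois group $G_K$. Then $\Lambda_\ell=\Lambda\otimes\mathbb Q_\ell=H^0(S_{\overline K},\mathbb V_\ell)$ is a representation of $G_K$. The horizontal sections coming from $H^n_{\rm dR}(\overline{\mathcal Y}/K)$ form a $K$-structure $\Lambda_{\rm dR}$ on $\Lambda_{\mathbb C}$.

Both spaces are quotients of the cohomology of $\overline{\mathcal Y}$. The two kernels correspond under $p$-adic comparison, as one checks using (2) over an extension where $S$ has a point. So for each place $v\mid p$ there is a $G_{K_v}$-equivariant isomorphism
$$\Lambda_p\otimes_{\mathbb Q_p}B_{\rm dR}\simeq\Lambda_{\rm dR}\otimes_KB_{\rm dR},\tag{3}$$
respecting the filtrations and $Q$.

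If $s\in S(K)$, then $\Lambda_p$ is crystalline at almost all $v$. In that case $D_{\rm cris}(\Lambda_p)$ is the subspace $\Lambda_{\rm dR}\otimes K_v$ of the crystalline cohomology of the fibre at $s$.

We will also use the following standard observation.

**Lemma 2.1.** *Let $\tau$ be a finite set of Hodge tensors at $z\in T(\mathbb C)$. Suppose that $\sigma\tau_{\rm dR}$ consists of Hodge tensors for every $\sigma\in\operatorname{Aut}(\mathbb C/K_0)$. Then each irreducible component through $\tau$ of the locus of Hodge tensors is defined over $\overline{\mathbb Q}$, and its conjugates are again components.*

*Proof.* The formal completion of the locus at $\tau$ is defined by requiring the formal horizontal extension of $\tau_{\rm dR}$ to lie in $F^0$. This description is algebraic, so $\sigma$ carries it to the completion at $\sigma\tau_{\rm dR}$. Hence $\sigma$ carries components through $\tau$ to components. There are only countably many components, and a subvariety with countably many conjugates is defined over $\overline{\mathbb Q}$. ∎

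## 3. Frobenius on the monodromy invariants

Let $S$ and $\mathbb V$ be defined over a number field $K$, with $\mathbb V$ of weight $0$. The subspace $\Lambda\subset\mathbb V_s$ is not known to be cut out by an algebraic correspondence, so the theorem of Katz–Messing does not apply to it directly. We recover its conclusion from the whole family.

For a finite place $v\mid p$, let $F_v$ be a geometric Frobenius and $q$ the size of the residue field.

**Proposition 3.1.** *There are polynomials $P_v\in\mathbb Q[t]$, defined for almost all $v$, with the following properties.*

1. *For each $\ell$ and almost all $v$, the characteristic polynomial of $F_v$ on $\Lambda_\ell$ is $P_v$.*
2. *If $S(K)\neq\emptyset$, then for almost all $v$ the characteristic polynomial of the $q$-power Frobenius on $D_{\rm cris}(\Lambda_p|_{G_{K_v}})$ is $P_v$.*

*Proof.* Shrinking $S$ does not change $\Lambda$. So assume $S$ is affine of dimension $d$, keeping a rational point $s$ if there is one. Discard finitely many places, so that $v$ is unramified over $\mathbb Q$ and all the data have good reduction.

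The reduction $S_v$ carries two kinds of coefficient objects $\mathcal E$.

* For $\ell\ne p$, it carries the lisse sheaf $\mathbb V_\ell$.
* It carries an overconvergent $F$-isocrystal $\mathbb V_{\rm rig}$. Indeed, the reduction of $g$ is smooth, proper and liftable. The Gauss–Manin connection of the lift therefore defines an overconvergent $F$-isocrystal, whose fibres are the crystalline cohomology groups ([Be, Théorème 5], [Ts, §4]). The projector $\varepsilon$ is horizontal and commutes with Frobenius on the fibres. We let $\mathbb V_{\rm rig}$ be its image.

Below, cohomology means geometric étale cohomology in the first case and rigid cohomology in the second.

By [KM, Theorems 1 and 2], the trace of an algebraic correspondence on $H^i$ of a smooth projective variety over a finite field is rational, and is the same in the $\ell$-adic and crystalline theories. Hence the Frobenius polynomial on $eH^i$ is rational and independent of the theory. This passes to primitive parts by the Lefschetz decomposition, and then to tensor products and exterior powers. Thus
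$$L(t)=\prod_{x\in|S_v|}\det(1-t^{\deg x}F_x\mid\mathcal E_x^\vee)^{-1}\in\mathbb Q[[t]]$$
does not depend on $\mathcal E$. Moreover, $\mathcal E$ is pure of weight $0$.

Fix any embedding $\iota$ of the algebraically closed coefficient field into $\mathbb C$. Three facts hold in both theories.

* The trace formula (Grothendieck; [ELS]) gives
$$L(t)=\prod_{j=0}^{2d}\det(1-tF\mid H^j_c(\mathcal E^\vee))^{(-1)^{j+1}}.$$
* The eigenvalues on $H^j_c(\mathcal E^\vee)$ have absolute value at most $q^{j/2}$ ([D2, 3.3.4], [Ke2, Theorem 5.3.2]). Kedlaya's realizability hypothesis holds because the local polynomials are rational.
* Poincaré duality ([Ke1] in the rigid case) gives $H^{2d}_c(\mathcal E^\vee)=H^0(\mathcal E)^\vee(-d)$.

The eigenvalues $\lambda$ on $H^0(\mathcal E)$ have absolute value $1$, since this space embeds in a fibre. No factor with $j<2d$ vanishes on the circle $|t|=q^{-d}$. So the poles of $L$ on that circle are exactly the numbers $\iota(\lambda)q^{-d}$, with multiplicity.

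It follows that the image under $\iota$ of the characteristic polynomial on $H^0(\mathcal E)$ depends on neither $\mathcal E$ nor $\iota$. The polynomial is therefore rational. Call it $P_v$.

For fixed $\ell$, the groups $H^{2d}_c(\mathbb V_\ell^\vee)$ are the stalks of a constructible sheaf on an open subset of $\operatorname{Spec}\mathcal O_K$. This sheaf is lisse outside finitely many places. By duality, $H^0(S_{\bar v},\mathbb V_\ell)=\Lambda_\ell$ for almost all $v$. This proves the first assertion.

In particular, $\dim H^0(\mathbb V_{\rm rig})=\deg P_v=\dim\Lambda$ for almost all $v$. Algebraic horizontal sections are overconvergent, so $\Lambda_{\rm dR}\otimes K_v\subset H^0(\mathbb V_{\rm rig})$. The dimensions agree, so the two spaces are equal. Evaluation at $s$ commutes with Frobenius and identifies this space with $D_{\rm cris}(\Lambda_p)$. This proves the second assertion. ∎

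## 4. Proof of Theorem A

Keep the notation of §3.

**Proposition 4.1.** *If $\Lambda$ is of type $(0,0)$, then $G_K$ acts on $\Lambda_\ell$ through a finite quotient that is independent of $\ell$.*

*Proof.* To prove finiteness for a fixed $\ell$, we may enlarge $K$. So assume there is a point $s\in S(K)$.

*Step 1: for almost all $v$, the roots of $P_v$ are roots of unity.* Let $\lambda$ be a root. All its complex conjugates have absolute value $1$. The number $q^m\lambda$ is a Frobenius eigenvalue on $H^n(\mathcal Y_s)$, hence an algebraic integer. So $\lambda$ is integral away from $p$.

The filtration on $\Lambda_{\rm dR}$ has its only jump at $0$. Weak admissibility then says that all slopes of $D_{\rm cris}(\Lambda_p)$ are nonnegative and have sum $0$. Hence they all vanish. By Proposition 3.1(2), every root of $P_v$ in $\overline{\mathbb Q}_p$ is a unit. Thus $\lambda$ is an algebraic integer, and Kronecker's theorem applies.

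*Step 2: an open subgroup acts unipotently.* There are finitely many products of cyclotomic polynomials of degree $\dim\Lambda$. By Chebotarev's theorem, the characteristic polynomial on $\Lambda_\ell$ takes finitely many values on $G_K$. Being continuous, it is locally constant. After enlarging $K$, the image $N$ of $G_K$ consists of unipotent elements. It is torsion-free, and by Kolchin's theorem it is upper triangular in some basis.

*Step 3: $N$ is trivial.* By (3), $\Lambda_\ell$ is Hodge–Tate with all weights zero at every place above $\ell$. By Sen's theorem [Se], inertia at these places has finite image. Its image in $N$ is therefore trivial.

If $N\ne1$, an entry on its first nonzero superdiagonal gives a continuous surjection $N\to\mathbb Z_\ell$. Every $\mathbb Z_\ell$-extension of a number field is unramified away from $\ell$. We would obtain an infinite abelian extension of $K$ that is unramified everywhere. This contradicts the finiteness of the class number.

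Return now to the original $K$. For two primes, the representations have finite image and the same characteristic polynomials at almost all Frobenius elements. They therefore have the same character, and hence the same kernel. ∎

**Proposition 4.2.** *Suppose $\Lambda=\mathbb Q\alpha\neq0$. Then each $\alpha(s)$, for $s\in S(\mathbb C)$, has rational conjugates and is absolute Hodge over $K$.*

*Proof.* Put $a=Q(\alpha,\alpha)\in\mathbb Q^\times$.

The first assertion is Urbanik's, and we recall the argument. For any $\sigma$, the invariants of the conjugate family form a line $\mathbb Q\gamma$. In each realization, $\sigma\alpha=\lambda\gamma$ with $\lambda^2=a/Q(\gamma,\gamma)$. This rational number is a square in every $\mathbb Q_\ell$, hence in $\mathbb Q$.

For the second assertion, choose a basis $w$ of $\Lambda_{\rm dR}$ and put $b=Q(w,w)\in K^\times$. Then $\alpha_{\rm dR}=cw$ with $c^2=a/b$. So $\operatorname{Aut}(\mathbb C/K)$ acts on the section $\alpha_{\rm dR}$ through the character $\chi_{\rm dR}:G_K\to\{\pm1\}$ of $K(\sqrt{a/b})/K$.

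Since $G_K$ preserves $Q$, it acts on $\alpha_\ell$ through a character $\chi_\ell:G_K\to\{\pm1\}$. By Proposition 3.1(1) and Chebotarev's theorem, $\chi_\ell=\chi$ is independent of $\ell$.

Let $v\mid p$ be any finite place. Under (3) we have $\alpha_p=c'w$ with $c'\in B_{\rm dR}$ and $c'^2=a/b$. Thus $c'$ is a square root of $a/b$ in $\overline{K_v}$, and $G_{K_v}$ acts on $\alpha_p$ through $\chi_{\rm dR}$. So $\chi$ and $\chi_{\rm dR}$ agree on every decomposition group, and they are equal.

For $\sigma\in\operatorname{Aut}(\mathbb C/K)$, all the conjugate components of $\alpha(s)$ therefore come from the single Hodge class $\chi(\sigma)\,\alpha(\sigma s)$. ∎

**Proof of Theorem A.** Let $S$ again be a component of the locus of Hodge classes.

(1) By Voisin's theorem, the field of definition $K$ of $S$ is a number field. Choose a resolution $\widetilde S\to S$ over $K$. Its space of invariants is $H^0(S^\circ,\mathbb V)=\mathbb Q\alpha$. Apply Proposition 4.2.

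(2) By Voisin's theorem, $Z=p(S)$ is defined over $\overline{\mathbb Q}$. Choose a resolution $\widetilde Z$ over $\overline{\mathbb Q}$. Since $S\to Z$ is finite, $\alpha$ has finite monodromy orbit on $\widetilde Z$. Its stabilizer defines a connected finite étale cover $\widetilde S$, which is also defined over $\overline{\mathbb Q}$.

Over $\mathbb C$, the section $\alpha$ maps $\widetilde S$ properly and birationally onto $S$. So every point of $S$ is a value $\alpha(s)$, and the space of invariants on $\widetilde S$ is $\Lambda$.

By Proposition 4.1, we can descend $\widetilde S\to T$ to a number field $K$ for which $G_K$ acts trivially on every $\Lambda_\ell$. Then
$$\sigma(\alpha_\ell(s))=\alpha_\ell(\sigma s)\qquad\text{for all }\ell\text{ and all }\sigma\in\operatorname{Aut}(\mathbb C/K).$$
Taking $\sigma$ to fix $s$ shows that $\alpha(s)$ is a Tate class over $K(s)$. Finally, a rational class in the $\mathbb Q_\ell$-span of the cycle classes lies in their $\mathbb Q$-span. ∎

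**Corollary 4.3.** *Let $\mathbb V$ be a standard variation of weight $n>0$ on a smooth geometrically connected variety over a number field. Suppose the Zariski closure $H$ of its monodromy is connected, and $D=\operatorname{End}_H(\mathbb V_s)$ is of type $(0,0)$. Let $G$ be the generic Mumford–Tate group, and let $G_\ell$ be the connected Zariski closure of the arithmetic monodromy.*

*Then $G_\ell$ is reductive and $G_\ell^{\rm der}=G^{\rm der}_{\mathbb Q_\ell}$. If the centre $E$ of $D$ is a product of totally real fields, then $G_\ell=G_{\mathbb Q_\ell}$. That is, the Mumford–Tate conjecture holds for the generic fibre of $\mathbb V$.*

*Proof.* Both groups are connected, and both contain and normalize the semisimple group $H$; for $G$ see [A1]. So both lie in $H\cdot D^\times$.

Both commute with $D$. For $G$ this is the hypothesis. For $G_\ell$ it is Proposition 4.1 applied to $\operatorname{End}\mathbb V\simeq\mathbb V^{\otimes2}(n)$. Hence both lie between $H$ and $H\cdot E^\times$, which proves the first claim.

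If $E$ is totally real, the positive involution defined by $Q$ is trivial on $E$. The group of similitudes in $H\cdot E^\times$ then has identity component $H\cdot\mathbb G_m$. Both groups consist of similitudes and have nontrivial multiplier, because $n>0$. So both equal $H\cdot\mathbb G_m$. ∎

## 5. Proof of Theorem B

For an irreducible $Z\subset T_{\mathbb C}$, put $d(Z)=\dim(\mathfrak h_{Z,\mathbb C}/F^0)$. We use the following consequence of the geometric Zilber–Pink theorem [BKU, Theorem 6.1]; see also [BU]. That theorem concerns weakly special subvarieties, which include the special ones.

> If the generic adjoint Mumford–Tate group is $\mathbb Q$-simple, then the union of the special subvarieties $Z$ with $\delta(Z)>0$ and $\delta(T)-\delta(Z)<d(T)-d(Z)$ is not Zariski dense.

Let $U$ be the complement of the closure of this union. Shrink $U$ so that the period map has constant rank on it. Its fibres in $U$ then have dimension $\dim T-\delta(T)$. Hence every irreducible $Z$ meeting $U$ satisfies
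$$\operatorname{codim}Z\ge\delta(T)-\delta(Z).\tag{4}$$
If moreover $Z$ is special and $\delta(Z)>0$, we obtain
$$\operatorname{codim}Z\ge d(T)-d(Z).\tag{5}$$

**Proof of Theorem B.** The generic Mumford–Tate group is special orthogonal in at least five variables, so the above applies. Suppose $Z=p(S)$ meets $U$ and $\delta(Z)>0$. Let $V$ be the fibre at a general point of $Z$, and put $c=\dim(V_{\mathbb C}/F^0)$. The condition $\alpha\in F^0$ consists of $c$ equations, so $\operatorname{codim}Z\le c$.

By the theorem of the fixed part, $V^{H_Z}$ is a sub-Hodge structure. We therefore have orthogonal decompositions of Hodge structures
$$V^{H_Z}=\mathbb Q\alpha\oplus I,\qquad V=\mathbb Q\alpha\oplus I\oplus W.$$
Then $\mathfrak h_Z\subset\mathfrak{so}(W)$, and
$$\mathfrak{so}(V)/\mathfrak{so}(W)\simeq\alpha^\perp\oplus(I\otimes W)\oplus\textstyle\bigwedge^2I.$$
Now (5) gives
$$c\ \ge\ d(T)-d(Z)\ \ge\ c+\dim\big((I\otimes W)_{\mathbb C}/F^0\big).$$
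So the weight zero Hodge structure $I\otimes W$ is of type $(0,0)$.

The Hodge structure $V^{H_Z}$ is locally constant along $Z$, while $\delta(Z)>0$. So $W$ varies, and it has at least two distinct Hodge types. This forces $I=0$, which proves (H1).

Now suppose $\delta(T)>h^{-1,1}$, and take any nonzero Hodge class over $U$. Every component $Z$ of its Hodge locus has codimension at most $h^{-1,1}$ [V2, Proposition 5.14]. By (4), a component through the given point has $\delta(Z)>0$. So the class lies on a component $S$ satisfying (H1).

The first argument in the proof of Proposition 4.2 uses no model over a number field. Applied to a resolution of $S$, it shows that the class has rational conjugates. By Lemma 2.1, $S$ is defined over a number field. The second assertion of Proposition 4.2 now finishes the proof. ∎

We turn to Voisin's example [V, Example 3.4]. Let $\iota(x,y)=(-x,y)$ act on $\mathbb P^5$, where $x=(x_0,x_1)$ and $y=(y_0,\dots,y_3)$. Let $T$ parametrize the smooth sextics with $\iota$-invariant equation. Let $\mathbb V$ be the anti-invariant part of $R^4\pi_*\mathbb Q(2)$, with fibre $V$. The fibres carrying nonzero Hodge classes are dense in $T$ [V, U].

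**Corollary 5.1.** *Over a dense Zariski open subset of $T$, every anti-invariant Hodge class has rational conjugates and is absolute Hodge over a number field.*

*Proof.* We check the hypotheses of Theorem B.

*Hodge numbers.* Let $R=R^+\oplus R^-$ be the Jacobian ring. Since $\det\iota=1$, Griffiths' residue description gives
$$V^{2,-2}=R_0^-=0,\qquad V^{1,-1}=R_6^-,\qquad V^{0,0}=R_{12}^-.$$
There are $246$ invariant and $216$ anti-invariant sextic monomials. The corresponding parts of the Jacobian ideal have dimensions $20$ and $16$. So $\dim R_6^+=226$ and $h^{-1,1}=200$. (The arXiv version of [V] prints $208$. Only the inequality with $226$ matters.)

*Period map.* Its differential induces the multiplication map $R_6^+\to\operatorname{Hom}(R_6^-,R_{12}^-)$. At the Fermat sextic, the monomials with all exponents at most $4$ form a basis of $R$.

Given such a monomial $\mu$ of degree $6$, there is a monomial $\nu$ of degree $1$ in $x$ and $5$ in $y$ with $\mu\nu\neq0$ in $R$. Multiplication by $\nu$ takes distinct basis monomials to distinct basis monomials or to zero. So $\nu$ does not annihilate any element in which $\mu$ occurs. The multiplication map is therefore injective, and $\delta(T)\ge226>200$.

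*Monodromy.* The group $GL_2\times GL_4$ has three orbits on $\mathbb P^5$: the fixed line of $\iota$, the fixed $\mathbb P^3$, and their complement. The discriminant is accordingly a union of three irreducible sets.

The invariant sextics singular at a point $P$ have base locus $\{P,\iota P\}$, and a general one has ordinary double points there. One checks this directly at the two coordinate points of $x_0$ and $y_0$, and at $(1,0,1,0,0,0)$. By Bertini's theorem, a general such sextic is smooth elsewhere.

If $P$ is fixed, $\iota$ has determinant $1$ on $T_P\mathbb P^5$. It therefore fixes the vanishing cycle, and the local monodromy is trivial on $V$. If $P$ is not fixed, there are two orthogonal vanishing cycles $\eta$ and $\iota\eta$. The local monodromy then acts on $V$ as the reflection in $\eta-\iota\eta$. Since $\pi_1(T)$ is generated by meridians, the monodromy group is generated by one conjugacy class of reflections.

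The universal invariant sextic is a projective bundle over $\mathbb P^5$, and $\iota$ acts trivially on its cohomology. By (2), $V$ has no nonzero monodromy invariants. So the reflection vectors span $V$.

By Deligne's lemma [D2, §4.4], a group generated by the reflections in one spanning orbit is either finite or Zariski dense in $O(V)$. Ours is infinite, because the period map is not constant. ∎

## 6. Proof of Theorem C

### Local description of Hodge loci

Fix $z\in T(\mathbb C)$ and put $V=\mathbb V_z$. Let $M\subset P\subset GL(V)$ be the groups fixing, respectively, all Hodge tensors and all absolute Hodge tensors in Deligne's sense. Write $\mathfrak m\subset\mathfrak p$ for their Lie algebras. The $P$-stable subspaces of tensor spaces are the submotives for absolute Hodge cycles [DM, §6].

For a sub-Hodge structure $\mathfrak b\subset\operatorname{End}V$, put $\mathfrak b^-=\bigoplus_{j<0}\mathfrak b^{j,-j}$. Near $z$, the Hodge filtration is $F_t=\exp(\varphi(t))F_z$ for a unique holomorphic map
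$$\varphi:(T,z)\to\big((\operatorname{End}V)^-,0\big).$$
Let $\tau$ be a tensor of type $(j,j')$ at $z$. Then $\exp(-\varphi(t))\tau-\tau$ has components only in Hodge degrees less than $j$. Since $\varphi(t)$ is nilpotent, it follows that
$$\tau\in F^j_t\iff\varphi(t)\tau=0.\tag{6}$$

**Lemma 6.1.** *Let $A$ be an irreducible component of the germ at $z$ of the Hodge locus of finitely many Hodge tensors $\tau$. Its monodromy Lie algebra $\mathfrak r\subset\operatorname{End}V$ is semisimple, is $P$-stable, and kills $\tau$. Moreover $\varphi(A)\subset\mathfrak r^-$. The same holds for direct sums of standard variations of equal weight.*

*Proof.* By [CDK], $A$ is a branch of an algebraic component of the locus of Hodge tensors. Take a resolution of this component, with a base point over $z$ on the branch $A$. Let $R$ be the Zariski closure of its monodromy, so that $\mathfrak r=\operatorname{Lie}R$. The group $R$ fixes $\tau$, and $\mathfrak r$ is semisimple [D1, 4.2.9].

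Being reductive, $R$ is the pointwise stabilizer of its invariant tensors. By (2), these tensors form submotives, so $P$ normalizes $R$. They also form constant Hodge structures, so (6) shows that $\varphi(A)$ kills them. Hence $\varphi(A)\subset\mathfrak r^-$. ∎

Let $Z$ be special. At a smooth Hodge-generic point $z\in Z$, the germ of $Z$ is a component of the Hodge locus of all Hodge tensors of $V$. Move $z$ to a nearby such point lying on no other component. By (6), we then have $Z=\varphi^{-1}(\mathfrak m^-)$ as germs.

Put $\mathfrak h=\mathfrak h_T$ and $\mathfrak a=\mathfrak h_Z$. By Lemma 6.1, both are $P$-stable, $\mathfrak a\subset\mathfrak m$, and
$$\varphi(T)\subset\mathfrak h^-,\qquad Z=\varphi^{-1}(\mathfrak a^-).$$

Let $\mathfrak c$ be the centralizer of $\mathfrak a$ in $\mathfrak h$. It is $P$-stable, and the normalizer of $\mathfrak a$ in $\mathfrak h$ is $\mathfrak a\oplus\mathfrak c$. The trace form of $\operatorname{End}V$ is nondegenerate on $\mathfrak a$ and on $\mathfrak c$. Let $e_{\mathfrak a}$ and $e_{\mathfrak c}$ be the orthogonal projectors. They are absolute Hodge tensors.

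The locus where $\mathfrak a$ remains a sub-Hodge structure is the Hodge locus of $e_{\mathfrak a}$. By (6), it is
$$Y=\varphi^{-1}(\mathfrak a^-\oplus\mathfrak c^-).$$
Let $\psi:Y\to\mathfrak c^-$ be the second component of $\varphi$. Then $\psi^{-1}(0)=Z$.

Let $Y_i$ be a component of $Y$ containing $Z$. Its monodromy Lie algebra contains and normalizes $\mathfrak a$. So it equals $\mathfrak a\oplus\mathfrak l_i$ with $\mathfrak l_i\subset\mathfrak c$. Lemma 6.1 gives $\psi(Y_i)\subset\mathfrak l_i^-$, which proves (1).

### The criterion

Assume the hypothesis of Theorem C. Fix $i$ and put $c_i=\dim\mathfrak l_i^-$. Let $C$ be the connected centre of $M$, and take $g\in C(\mathbb Q)$. Then $\operatorname{Ad}g$ preserves $\mathfrak c$ and $\mathfrak l_i^-$.

*Step 1: a correspondence.* On $Y_i\times Y_i$, the condition
$$\psi(t)=\operatorname{Ad}g\,\psi(s)$$
consists of $c_i$ equations. So it holds on an irreducible germ $A'$ through $(z,z)$ with
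$$\dim A'\ge2\dim Y_i-c_i=2\dim Z+c_i.\tag{7}$$

Consider ${\rm pr}_1^*\mathbb V\oplus{\rm pr}_2^*\mathbb V$ on $T\times T$, with three Hodge tensors at $(z,z)$. The first two are $e_{\mathfrak a}$ on each summand. The third is $\operatorname{Ad}g\circ e_{\mathfrak c}$, viewed as a map from the first copy of $\operatorname{End}V$ to the second.

These tensors are killed by $\mathfrak a\oplus\mathfrak a$ and by all pairs $(b,\operatorname{Ad}g\,b)$ with $b\in\mathfrak c$. By (6), they remain Hodge on $A'$. Apply Lemma 6.1 to a component of their Hodge locus containing $A'$. We obtain a semisimple $P$-stable algebra
$$\mathfrak r\subset(\mathfrak a\oplus\mathfrak c)\oplus(\mathfrak a\oplus\mathfrak c).$$

*Step 2: its monodromy is a graph.* Let $\mathfrak r'$ be the projection of $\mathfrak r$ to $\mathfrak c\oplus\mathfrak c$. Since $\mathfrak r$ kills the third tensor, $b_2-\operatorname{Ad}g\,b_1$ is central in $\mathfrak c$ for every $(b_1,b_2)\in\mathfrak r'$. This difference therefore vanishes on commutators. As $\mathfrak r'$ is semisimple, it vanishes identically.

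So $\mathfrak r'$ is the graph of $\operatorname{Ad}g$ over a semisimple $P$-stable subalgebra $\mathfrak s_g\subset\mathfrak c$. Since $g\in P$, the map $\operatorname{Ad}g$ preserves $\mathfrak s_g$. Since the graph is $P$-stable, this map commutes with $P$ on $\mathfrak s_g$.

The map $\psi\circ{\rm pr}_1$ sends $A'$ into $\mathfrak l_i^-\cap\mathfrak s_g^-$. Its zero fibre lies in $Z\times Z$. By (7), the target has dimension at least $c_i$. Hence $\mathfrak l_i^-\subset\mathfrak s_g^-$.

*Step 3: absolute Hodge tensors cut out $Z$.* Suppose all absolute Hodge tensors of $V$ remain Hodge at $t\in Y_i$. By (6), $\varphi(t)\in\mathfrak p_{\mathbb C}$. Since $\mathfrak a\subset\mathfrak p$, the element $\xi=\psi(t)$ lies in $\mathfrak p_{\mathbb C}\cap\mathfrak l_i^-$.

By Step 2, $\xi$ lies in $\mathfrak s_{g,\mathbb C}$, and $\operatorname{ad}\xi$ commutes with $\operatorname{Ad}g$ there. Thus $\operatorname{Ad}g\,\xi-\xi$ is central in a semisimple algebra, and it is zero.

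This holds for all $g\in C(\mathbb Q)$, which is Zariski dense in $C$. So $C$ fixes $\xi$. By hypothesis, $M^{\rm der}$ acts trivially on $\mathfrak l_i$. Hence $M$ fixes $\xi$, and $\xi$ has type $(0,0)$. Since $\xi\in\mathfrak l_i^-$, we get $\xi=0$ and $t\in Z$.

The Hodge locus of the absolute Hodge tensors is contained in $Y$. Any component of it containing $Z$ lies in some $Y_i$, and so equals $Z$. Finitely many tensors suffice to define $P$. Lemma 2.1 now gives the statements about fields of definition and conjugates.

### The criterion holds on a dense open set

Let $G$ be the generic Mumford–Tate group, and suppose $G^{\rm ad}$ is $\mathbb Q$-simple. Let $Z$ be special, with $\delta(Z)>0$, and suppose it meets the open set $U$ of §5.

The group $H_T$ is nontrivial and normal in $G^{\rm der}$ [A1]. So it equals $G^{\rm der}$, and $\mathfrak m^-\subset\mathfrak h^-$. From $Z=\varphi^{-1}(\mathfrak m^-)$ and (5), we get
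$$\dim\mathfrak h^--\dim\mathfrak m^-\ \ge\ \operatorname{codim}Z\ \ge\ \dim\mathfrak h^--\dim\mathfrak a^-.$$
As $\mathfrak a\subset\mathfrak m$, both inequalities are equalities.

Thus $\mathfrak m/\mathfrak a$ is of type $(0,0)$, and $M$ acts trivially on it. So $M/H_Z$ is a torus. The action of $M$ on $\mathfrak c$ factors through this torus. Hence every $\mathfrak l_i$ has commutative Mumford–Tate group.

Finally, $Y$ is defined by $\dim\mathfrak h^--\dim\mathfrak a^--\dim\mathfrak c^-$ equations. Therefore
$$\dim Y_i-\dim Z\ \ge\ \dim\mathfrak c^-\ \ge\ \dim\mathfrak l_i^-.$$
So equality holds in (1). This completes the proof of Theorem C. ∎
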